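\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title{Obstructions to bifibrant models for combinatorial model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
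We show that the homotopy theory of spaces has no combinatorial and simplicial model in which every object is both fibrant and cofibrant. In fact, the bifibrant objects of a combinatorial and simplicial model for spaces, or for any nontrivial $\infty$-topos, are never closed under both products and wedges. For many $\infty$-topoi, among them spaces with an action of a nontrivial discrete group and sheaves on a manifold of positive dimension, we rule out combinatorial models with all objects bifibrant even when no simplicial structure is required.
\end{abstract}

\maketitle

Let $\cat{A}$ be a model category with terminal object $1$. An object is \emph{bifibrant} if it is both fibrant and cofibrant. These are the objects that never need to be replaced, so one would like them to be closed under as many constructions as possible. We consider three closure properties.
\begin{itemize}
\item[(P)] The product of any set of bifibrant objects is bifibrant. In particular, $1$ is cofibrant.
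\item[(W)] If $X \leftarrow 1 \to Y$ are cofibrations with $X$ and $Y$ bifibrant, then the wedge $X \vee Y$ is bifibrant.
\item[(G)] If $X \leftarrow V \to Y$ are cofibrations between bifibrant objects, then $X \sqcup_V Y$ is bifibrant.
\end{itemize}
Kan complexes satisfy (P) but not (W). Retracts of topological cell complexes satisfy (W) and (G) but not (P). All three properties hold when every object is bifibrant, as happens for groupoids, for small categories, and for chain complexes over a field.

For a combinatorial model category, either half of bifibrancy can be arranged by passing to a Quillen equivalent one. Dugger \cite{dugger} found a combinatorial and simplicial replacement with all objects cofibrant. Ching and Riehl \cite{ching-riehl} reached such a replacement by one Quillen equivalence, using coalgebras for a cofibrant replacement comonad. Nikolaus \cite{nikolaus} and Bourke \cite{bourke} made all objects fibrant by the dual device. Bourke and Henry \cite{bourke-henry} extended both constructions to weak model categories and applied them in succession. This work leaves the question of whether the two halves can be arranged at once. (All objects are bifibrant in Str{\o}m's model structure on topological spaces \cite{strom}, but it inverts only the homotopy equivalences and so presents a different homotopy theory.)

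We show that, among combinatorial and simplicial model categories, the answer is negative already for spaces. \emph{No combinatorial and simplicial model category that presents the homotopy theory of spaces satisfies both} (P) \emph{and} (W) (Corollary~\ref{cor:spaces}). Every such model therefore has either the defect of Kan complexes or the defect of cell complexes. The same is true for $\infty$-categories, for $k$-types with $k \geq 3$, and for every nontrivial $\infty$-topos (Theorem~\ref{thm:topos-simplicial}). The result is in the spirit of Lewis's theorem that no category of spectra has all the properties one would like \cite{lewis}.

These statements come from a restriction that holds in any combinatorial and simplicial model category satisfying (P) and (W). For each $X$, and at each base point, the identity component of the loop space $\Omega\Map(1,X)$ is homotopy commutative and is a product of Eilenberg--Mac~Lane spaces (Theorem~\ref{thm:simplicial}).

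We also find an obstruction that needs no enrichment. If an $\infty$-topos has a combinatorial model satisfying (P) and (G), then every Mayer--Vietoris sequence for its terminal object splits (Theorem~\ref{thm:topos-split}). Spaces over $B$ thus have no such model unless every component of $B$ is contractible. Sheaves on a compact Hausdorff space have none unless the space is totally disconnected. Our arguments do not apply to pointed homotopy theories, or to models of spaces that are not simplicial.

The proof has two steps. In the first, we use cell structures on very large powers of a contractible object $K$. They give a Mal'cev operation on $K$ and a compactness property for its points, and hence a point $y$ that can be recovered from each of its reparametrizations. In the second, we subdivide a cylinder and evaluate at $y$. This gives a way to concatenate loops that is strictly commutative on nullhomotopic loops.

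The first step borrows from algebra and model theory. Chase \cite{chase} showed that a ring is strongly constrained if products of projective modules are projective. Our compactness lemma is a nonadditive relative of the theorem that a module $M$ is algebraically compact if summation extends from $\bigoplus M$ to $\prod M$ \cite[Theorem 7.1]{jensen-lenzing}. The Mal'cev operation is a counterpart of Palyutin's normality condition for stable Horn theories \cite{palyutin}; the link between cofibrant generation and stability is due to Lieberman, Rosick\'y and Vasey \cite{lrv}. The point $y$ is found as one finds a minimal left ideal in topological dynamics \cite{ellis}. The facts about cell complexes that we need are essentially due to Lurie \cite{htt} and to Makkai, Rosick\'y and Vok\v{r}\'inek \cite{mrv}, and are collected in the appendix.

\section{Contractible objects in combinatorial model categories}

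In this section we work out what property (P) says about contractible objects. Model categories are locally small, complete and cocomplete. A model category is \emph{combinatorial} if it is locally presentable and cofibrantly generated. It \emph{presents} the $\infty$-category obtained by inverting its weak equivalences.

\begin{definition}
An object $K$ of a model category is \emph{contractible} if it is bifibrant and $K \to 1$ is a weak equivalence.
\end{definition}

The map $K \to 1$ is then a trivial fibration, so maps into $K$ extend along all cofibrations. Every cofibrant object admits a cofibration into a contractible one. We build maps into $K$ by prescribing them on subcomplexes, in the following sense.

\begin{definition} \label{def:system}
A \emph{system of subcomplexes} of an object $W$ consists of a set $\Lambda$, a collection of subsets of $\Lambda$ called \emph{closed}, and a functor $D \mapsto W_D$ on the poset of closed sets. We require that unions and finite intersections of closed sets be closed, that $W_\Lambda = W$, and that:
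\begin{enumerate}
\item each map $W_D \to W$ is a cofibration;
\item if $D = \bigcup D_i$ with each $D_i$ closed, then any maps $W_{D_i} \to Y$ that agree on the objects $W_{D_i \cap D_j}$ are the restrictions of a map $W_D \to Y$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:system}
Let $T$ and $K$ be objects of a combinatorial model category. There is an infinite cardinal $\lambda$ such that every cofibrant object $W$ has a system of subcomplexes for which:
\begin{enumerate}
\item every map $T \to W$ factors through some $W_D$ with $|D| \leq \lambda$;
\item if $\mu \geq \lambda$ and $|D| \leq \mu$, then there are at most $2^\mu$ maps $W_D \to K$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. The point is that $\lambda$ does not depend on $W$. If $W$ is a sufficiently large power of $K$, then many of the projections $\pr_i \colon W \to K$ must agree on any given small subcomplex.

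\begin{lemma} \label{lem:malcev}
Let $\cat{A}$ be a combinatorial model category satisfying \textup{(P)}, and let $K$ be contractible. Then $K$ has a \emph{Mal'cev operation}, that is, a morphism $d \colon K^3 \to K$ such that
\[ d(a,b,b) = a = d(b,b,a) \]
for all parallel maps $a,b$ into $K$.
\end{lemma}
\begin{proof}
Take $\lambda$ as in Lemma~\ref{lem:system} for $T = K^2$, and put $\kappa = (2^\lambda)^+$. The power $W = K^\kappa$ is cofibrant by (P), so it has a system of subcomplexes as in that lemma. For $\xi < \kappa$, define $p_\xi \colon K^2 \to W$ by letting $p_\xi(a,b)$ have coordinate $a$ at the indices below $\xi$ and coordinate $b$ at the others. Choose a closed set $D_\xi$ with $|D_\xi| \leq \lambda$ such that $p_\xi$ factors through $W_{D_\xi}$.

By the $\Delta$-system lemma \cite[II.1.6]{kunen}, there are a set $H \subseteq \kappa$ of cardinality $\kappa$ and a set $R$ such that $D_\xi \cap D_\eta = R$ for all distinct $\xi,\eta \in H$. There are at most $2^\lambda$ maps $W_R \to K$. So there is a set $J \subseteq \kappa$ of cardinality $\kappa$ such that the projections $\pr_i$ with $i \in J$ all agree on $W_R$. Both $H$ and $J$ are unbounded, and we choose
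\[ i < \xi < \eta < j, \qquad i,j \in J, \quad \xi,\eta \in H. \]
Glue the restriction of $\pr_i$ to $W_{D_\xi}$ and the restriction of $\pr_j$ to $W_{D_\eta}$. Since $K$ is contractible, the result extends to a map $f \colon W \to K$. It satisfies
\[ f p_\xi(a,b) = a, \qquad f p_\eta(a,b) = b. \]
Let $p \colon K^3 \to W$ send $(a,b,c)$ to the element with coordinate $a$ below $\xi$, coordinate $b$ on the interval $[\xi,\eta)$, and coordinate $c$ from $\eta$ on. Then $p(a,b,b) = p_\xi(a,b)$ and $p(b,b,a) = p_\eta(b,a)$. So $d = fp$ is a Mal'cev operation.
\end{proof}

\begin{definition}
Fix an object $T$ of $\cat{A}$. A \emph{natural relation} $\sim$ consists of a reflexive relation on the set $\cat{A}(T,X)$ for each object $X$, such that:
\begin{enumerate}
\item if $u \sim v$, then $fu \sim fv$ for every morphism $f$ out of $X$;
\item two maps from $T$ to a product are related if all their coordinates are related.
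\end{enumerate}
\end{definition}

A natural relation is preserved by any Mal'cev operation on $K$, and is therefore an equivalence relation on $\cat{A}(T,K)$. Indeed, if $u \sim v$ and $v \sim w$, then
\[ v = d(u,u,v) \sim d(u,v,v) = u, \qquad u = d(u,v,v) \sim d(v,v,w) = w. \]
The next lemma implies that a decreasing chain of classes of such relations has nonempty intersection.

\begin{lemma} \label{lem:compact}
Let $\cat{A}$ be a combinatorial model category satisfying \textup{(P)}, let $K$ be contractible, and let $\beta > 0$ be an ordinal. For each $\alpha < \beta$, suppose given a natural relation $\sim_\alpha$ and a map $s_\alpha \colon T \to K$, such that $s_\alpha \sim_\alpha s_\delta$ whenever $\alpha < \delta < \beta$. Then there is a map $s \colon T \to K$ with $s \sim_\alpha s_\alpha$ for all $\alpha < \beta$.
\end{lemma}
\begin{proof}
Let $d$ be a Mal'cev operation on $K$. Take $\lambda$ as in Lemma~\ref{lem:system}, and put $\mu = \lambda + |\beta|$ and $\kappa = (2^\mu)^+$. Let $W$ be the power of $K$ indexed by the set $\cat{A}(T,K) \times \kappa$, with a system of subcomplexes as in that lemma. Let $t_0 \colon T \to W$ be the map whose coordinate at $(u,\xi)$ is $u$.

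We construct distinct indices $i_\alpha$ for $\alpha < \beta$, together with closed sets $D_\alpha$ and maps $t_\alpha \colon T \to W$ and $f_\alpha \colon W \to K$ for $\alpha \leq \beta$. Writing $u_\alpha = f_\alpha t_\alpha$, we require that:
\begin{itemize}
\item[(a)] $t_\alpha$ is obtained from $t_0$ by changing the coordinate at $i_\gamma$ from $u_\gamma$ to $s_\gamma$, for each $\gamma < \alpha$;
\item[(b)] the sets $D_\alpha$ increase with $\alpha$, have cardinality at most $\mu$, and $t_\alpha$ factors through $W_{D_\alpha}$;
\item[(c)] $f_\alpha$ agrees with $f_\gamma$ on $W_{D_\gamma}$ for each $\gamma < \alpha$;
\item[(d)] $f_{\alpha+1}t_{\alpha+1} = s_\alpha$.
\end{itemize}
Once $t_\alpha$ is known, Lemma~\ref{lem:system}(1) provides a set $D_\alpha$ as in (b). Let $f_0$ be any projection. At a limit ordinal $\alpha$, condition (a) defines $t_\alpha$. The restrictions of the maps $f_\gamma$ to the objects $W_{D_\gamma}$ glue by (c), and we let $f_\alpha$ be any extension of the result to $W$.

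Now suppose that stage $\alpha < \beta$ is complete. There are at most $2^\mu$ maps $W_{D_\alpha} \to K$. So there are distinct indices $i,j \in \{u_\alpha\} \times \kappa$, different from all the earlier $i_\gamma$, such that $\pr_i$ and $\pr_j$ agree on $W_{D_\alpha}$. The coordinates of $t_\alpha$ at $i$ and $j$ are both $u_\alpha$. Put $i_\alpha = i$, which determines $t_{\alpha+1}$. Let $\rho \colon W \to W$ overwrite the $i$th coordinate by the $j$th, and define
\[ f_{\alpha+1} = d(f_\alpha \rho, \pr_j, \pr_i). \]
On $W_{D_\alpha}$ the map $\rho$ agrees with the identity and $\pr_j$ agrees with $\pr_i$, so (c) holds. Since $\rho t_{\alpha+1} = t_\alpha$, we also have $f_{\alpha+1}t_{\alpha+1} = d(u_\alpha,u_\alpha,s_\alpha) = s_\alpha$. This completes the construction.

Fix $\gamma < \beta$. We show by induction that $u_\alpha \sim_\gamma s_\gamma$ for $\gamma < \alpha \leq \beta$. The maps $t_{\gamma+1}$ and $t_\alpha$ can differ only at the indices $i_\delta$ with $\gamma < \delta < \alpha$, where their coordinates are $u_\delta$ and $s_\delta$. These are related, because $u_\delta \sim_\gamma s_\gamma \sim_\gamma s_\delta$. All other coordinates are related by reflexivity. Hence $t_\alpha \sim_\gamma t_{\gamma+1}$, and by (b), (c) and (d),
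\[ u_\alpha = f_\alpha t_\alpha \sim_\gamma f_\alpha t_{\gamma+1} = f_{\gamma+1}t_{\gamma+1} = s_\gamma. \]
Thus $s = u_\beta$ has the required property.
\end{proof}

We apply this lemma both to points and, in the simplicial case, to paths of points. The following language covers the two cases together.

\begin{definition} \label{def:n-map}
Let $n = 0$, or let $n = 1$ and suppose that $\cat{A}$ is simplicial. An \emph{$n$-map} $X \to Y$ is a morphism if $n = 0$, and a $1$-simplex of the simplicial set $\Hom(X,Y)$ if $n = 1$. An \emph{$n$-point} of $X$ is an $n$-map $1 \to X$.
\end{definition}

The $n$-maps form a category that contains $\cat{A}$, by way of degenerate simplices. Limits and colimits in $\cat{A}$ keep their universal properties in this category. In particular, $1$ is still terminal. The $n$-points of $X$ are the morphisms $T \to X$, where $T = 1$ if $n = 0$ and $T = 1 \otimes \Delta^1$ if $n = 1$.

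\begin{theorem} \label{thm:minimal}
Let $\cat{A}$ be a combinatorial model category satisfying \textup{(P)}, and let $A \to K$ be a morphism with $K$ contractible. Let $\MM$ be the monoid of $n$-maps $K \to K$ under $A$, and let $x$ be an $n$-point of $K$. Then there is an $n$-point $y \in \MM x$ with the following property: for every $\chi \in \MM$ there is some $\theta \in \MM$ with $\theta\chi y = y$.
\end{theorem}
\begin{proof}
Let $z$ be an $n$-point of $K$. For $n$-points $u,v$ of any object $X$, write $u \sim_z v$ if there are $n$-maps $a,b \colon K \to X$ that agree on $A$ and satisfy $az = u$ and $bz = v$. This relation is preserved by morphisms and closed under products. It is reflexive because $1$ is terminal: for $u = v$ we may take both $a$ and $b$ to be the composite of $K \to 1$ with $u$. So $\sim_z$ is a natural relation.

We claim that the class of $z$ under $\sim_z$ is the orbit $\MM z$. It clearly contains the orbit. Conversely, suppose that $a,b \colon K \to K$ agree on $A$ and that $az = z$. If $d$ is a Mal'cev operation on $K$, then $\theta = d(\id,a,b)$ lies in $\MM$, and $\theta z = d(z,z,bz) = bz$.

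Every nonempty chain of orbits contains a decreasing transfinite sequence $\MM z_\alpha$ with the same intersection. Apply Lemma~\ref{lem:compact} to the points $z_\alpha$ and the relations $\sim_{z_\alpha}$. It gives an $n$-point $s$ lying in every $\MM z_\alpha$, and $\MM s$ is a lower bound for the chain. By Zorn's lemma, $\MM x$ contains a minimal orbit $\MM y$. For $\chi \in \MM$ we have $\MM \chi y \subseteq \MM y$. These orbits are therefore equal, and so $y \in \MM \chi y$.
\end{proof}

\begin{remark}
It may help to see how the conclusion fails for topological spaces. Take $n = 1$ and $K = [0,1]$, with $A$ the two ends and $x$ the identity path. If $0 < y(t) < 1$, then some $\chi \in \MM$ moves $y(t)$ to an end, and no $\theta \in \MM$ can move it back. So $y$ would have to jump from $0$ to $1$. In simplicial sets such a jump is just an edge, but then the wedge of two copies of $K$ is not fibrant and edges cannot be subdivided. In the next section we see what happens if one can both jump and subdivide.
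\end{remark}

\section{Strictly commutative concatenation}

Throughout this section $\cat{A}$ is a combinatorial model category satisfying (P), and $n$ is as in Definition~\ref{def:n-map}.

\begin{definition} \label{def:decomposition}
A \emph{decomposition of $1$} is a pair of cofibrations $B_1 \leftarrow V \to B_2$ between bifibrant objects whose pushout is weakly equivalent to $1$. The \emph{trivial} decomposition has $B_1 = V = B_2 = 1$.

Given a decomposition, factor $V \sqcup V \to V$ as a cofibration $V \sqcup V \to IV$ followed by a trivial fibration. For $r \geq 1$, join $B_1$ to $B_2$ by a chain of $r$ cylinders:
\[ K_r = B_1 \sqcup_V IV \sqcup_V \dots \sqcup_V IV \sqcup_V B_2. \]
We write $K = K_1$ and $A = B_1 \sqcup B_2$. We call the decomposition \emph{good} if every $K_r$ is fibrant.
\end{definition}

The trivial decomposition is good if (W) holds, and every decomposition is good if (G) holds. Fix a good decomposition. Each $K_r$ is a cofibrant model for the homotopy pushout of $B_1 \leftarrow V \to B_2$, and so is contractible. Since $A \to K$ is a cofibration, we can choose a morphism
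\[ e_r \colon K \to K_r \]
under $A$, which we think of as a subdivision. For $1 \leq i \leq r$, let $k_i \colon K_r \to K$ collapse every cylinder except the $i$th by means of $IV \to V$.

Let $S = K \sqcup_A 1$, with quotient map $q \colon K \to S$. This is a pointed object, and its base point $1 \to S$ is a cofibration. Write $S^{\vee r}$ for the wedge of $r$ copies of $S$, and $c_i \colon S^{\vee r} \to S$ for the map that collapses all summands but the $i$th. Let $g_r \colon K_r \to S^{\vee r}$ send $A$ to the base point and the $i$th cylinder to the $i$th summand. Then $c_i g_r = q k_i$.

\begin{definition} \label{def:w}
Fix an $n$-point $x$ of $K$, and let $\MM$ and $y \in \MM x$ be as in Theorem~\ref{thm:minimal}. For a given $r$, each $k_i e_r$ lies in $\MM$, so we can choose $\theta_i \in \MM$ with $\theta_i k_i e_r y = y$. Let $\bar\theta_i \colon S \to S$ be the pointed $n$-map induced by $\theta_i$. We define an $n$-point of $S^{\vee r}$ by
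\[ w_r = (\bar\theta_1 \vee \dots \vee \bar\theta_r)\, g_r e_r y. \]
\end{definition}

The purpose of the maps $\theta_i$ is to make all the projections of $w_r$ equal:
\begin{equation} \label{eq:projections}
c_i w_r = \bar\theta_i q k_i e_r y = q \theta_i k_i e_r y = qy.
\end{equation}
In particular, $w_1 = qy$.

Let $X$ be a fibrant object with a base point $1 \to X$. If $n = 1$, we put $\Map(Z,X) = \Hom(Z,X)$. If $n = 0$, we choose a simplicial frame $X_\bullet$ on $X$ and put $\Map(Z,X) = \cat{A}(Z,X_\bullet)$. In both cases $\Map(-,X)$ takes colimits to limits and cofibrations to Kan fibrations, and on cofibrant objects it computes derived mapping spaces \cite[\S 5.4]{hovey}.

Let $L$ be the fibre of $\Map(S,X) \to \Map(1,X)$ over the base point. It is also the fibre of $\Map(IV,X) \to \Map(V,X)^2$, and so it is a model for $\Omega \Map(V,X)$. Let $L_0$ be the component of its base point $0$. Since $L^r \subseteq \Map(S^{\vee r},X)$, evaluation at $w_r$ defines a map of simplicial sets
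\[ m_r \colon L^r \to \Map(1,X)^{\Delta^n}. \]

\begin{lemma} \label{lem:symmetric}
The restriction of $m_r$ to $L_0^r$ is strictly invariant under permutations of the factors. For $r \geq 2$, it satisfies $m_r(a_1,\dots,a_{r-1},0) = m_{r-1}(a_1,\dots,a_{r-1})$.
\end{lemma}
\begin{proof}
Choose a cofibration $j \colon S^{\vee r} \to C$ with $C$ contractible, and a Mal'cev operation $d$ on $C$. We point $C$ by means of $j$, and write $0$ for any map that is constant at the base point. For $n$-points $u,v$ of $C$, put $u + v = d(u,0,v)$. Then $u + 0 = u = 0 + u$.

Let $b = (b_1,\dots,b_r) \colon S^{\vee r} \to C$ be a pointed morphism. For $U \subseteq \{1,\dots,r\}$, let $b_U$ agree with $b$ on the summands in $U$ and be $0$ on the others. If $i \notin U$, then
\[ b_{U \cup \{i\}} = d(b_U,0,b_{\{i\}}), \]
as one checks on each summand. Now $b_{\{i\}} = b_i c_i$. Evaluating at $w_r$ and using (\ref{eq:projections}), we get
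\[ b_{U \cup \{i\}} w_r = b_U w_r + b_i q y. \]
We may add the indices to $U$ in any order. So for every permutation $\sigma$,
\[ b w_r = (\cdots(b_{\sigma(1)}qy + b_{\sigma(2)}qy) + \cdots) + b_{\sigma(r)}qy. \]
It follows that $bw_r$ does not change when the $b_i$ are permuted. It also follows that, if $b_r = 0$, then $bw_r = (b_1,\dots,b_{r-1})w_{r-1}$. Applying this to the components of $j$, we obtain
\begin{equation} \label{eq:in-cone}
j \sigma w_r = j w_r, \qquad j \tau w_r = j \iota w_{r-1}.
\end{equation}
Here $\sigma$ acts on $S^{\vee r}$ by permuting the summands, $\tau \colon S^{\vee r} \to S^{\vee r}$ collapses the last summand, and $\iota$ is the inclusion of the first $r-1$ summands.

The map $j^* \colon \Map(C,X) \to \Map(S^{\vee r},X)$ is a Kan fibration whose image contains the constant map. Its image therefore contains every simplex of the connected simplicial set $L_0^r$. Lift such a simplex to $\Map(C,X)$ and evaluate at the $n$-points in (\ref{eq:in-cone}). This gives the two required identities.
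\end{proof}

It remains to identify the maps $m_r$ up to homotopy. We begin with $n = 1$.

\begin{theorem} \label{thm:simplicial}
Let $\cat{A}$ be a combinatorial and simplicial model category satisfying \textup{(P)} and \textup{(W)}. Let $X$ be fibrant, and give $\Gamma = \Hom(1,X)$ any base point. Then the identity component $\Omega_0\Gamma$ of the loop space of $\Gamma$ is homotopy commutative, and is weakly equivalent to a product of Eilenberg--Mac~Lane spaces. In particular, all Whitehead products $\pi_k\Gamma \times \pi_l\Gamma \to \pi_{k+l-1}\Gamma$ with $k,l \geq 2$ vanish.
\end{theorem}
\begin{proof}
We use $n = 1$ and the trivial decomposition. Thus $K$ is a cylinder on $1$, and $K_r$ consists of $r$ copies of $K$ joined end to end. Let $x$ be an edge from the first end to the second in the contractible Kan complex $\Hom(1,K)$. Since $y \in \MM x$, the edge $y$ has the same ends. So $y \colon 1 \otimes \Delta^1 \to K$ is a weak equivalence of cylinders under $1 \sqcup 1$. It follows that
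\[ m_1 \colon L \to \Omega\Gamma \]
is a weak equivalence, where $\Omega\Gamma \subseteq \Gamma^{\Delta^1}$ consists of the paths with both ends at the base point.

In this case the $\theta_i$ fit together to give a $1$-map $K_r \to K_r$ under $A$. So $w_r$ is the image under $g_r$ of an edge of $\Hom(1,K_r)$ that joins the two outer ends. In particular, $m_r$ takes values in $\Omega\Gamma$. Since $\Hom(1,K_r)$ is contractible, this edge is homotopic, relative to its ends, to the concatenation of the $r$ copies of $y$. Hence $m_r$ is homotopic to the composite of $m_1 \times \dots \times m_1$ with the loop product.

By Lemma~\ref{lem:symmetric}, $m_2$ is symmetric on $L_0^2$, so $\Omega_0\Gamma$ is homotopy commutative. Its Samelson products therefore vanish. Up to sign, these are the Whitehead products in the statement \cite[Chapter X]{whitehead}.

By the same lemma, the $m_r$ assemble to a map $\mathrm{SP}^\infty(L_0) \to \Omega_0\Gamma$ on the infinite symmetric product. Its restriction to $L_0$ is a weak equivalence. By the Dold--Thom theorem \cite{dold-thom}, the Hurewicz maps of $L_0$ are split injective. Choose retractions $H_k(L_0) \to \pi_k(L_0)$ and lift them to classes in $H^k(L_0;\pi_k L_0)$. These classes define a weak equivalence from $L_0$ to $\prod_{k \geq 1} K(\pi_k L_0,k)$.
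\end{proof}

\begin{corollary} \label{cor:spaces}
Let $\cat{A}$ be a combinatorial and simplicial model category that presents the homotopy theory of spaces, or of $\infty$-categories, or of $k$-types for some $k \geq 3$. Then $\cat{A}$ does not satisfy both \textup{(P)} and \textup{(W)}. In particular, some object of $\cat{A}$ is not bifibrant.
\end{corollary}
\begin{proof}
In each case there is a fibrant object $X$ for which $\Map(1,X)$ is the $3$-type of $S^2$. The Whitehead square of a generator of $\pi_2 S^2$ is twice a generator of $\pi_3 S^2 \cong \ZZ$, so Theorem~\ref{thm:simplicial} applies.
\end{proof}

\begin{remark}
Groupoids form a combinatorial and simplicial model for $1$-types in which all objects are bifibrant, so some bound on $k$ is needed. Our argument does not decide the case $k = 2$.
\end{remark}

We now drop the simplicial structure. Suppose that the terminal object of an $\infty$-category is written as a pushout $1 \simeq B_1 \sqcup_V B_2$. For each pointed object $X$ there is a Mayer--Vietoris fibre sequence
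\[ \Omega\Map(V,X) \xrightarrow{\ \partial\ } \Map(1,X) \longrightarrow \Map(B_1,X) \times \Map(B_2,X). \]
We also write $\partial$ for the induced maps $\pi_{k+1}\Map(V,X) \to \pi_k\Map(1,X)$.

\begin{theorem} \label{thm:general}
Let $\cat{C}$ be an $\infty$-category presented by a combinatorial model category satisfying \textup{(P)} and \textup{(G)}. Let $1 \simeq B_1 \sqcup_V B_2$ be a pushout in $\cat{C}$, and let $X$ be a pointed object. Then
\[ \partial[\alpha,\beta] = 0 \]
for all $\alpha \in \pi_k\Map(V,X)$ and $\beta \in \pi_l\Map(V,X)$ with $k,l \geq 2$.
\end{theorem}
\begin{proof}
Represent the pushout by a decomposition of $1$, which is good by (G). Since $1$ is cofibrant, we can represent $X$ by a fibrant object with a base point, and we can choose a point $x$ of $K$. We use $n = 0$. The complex $L$ is the fibre of $\Map(K,X) \to \Map(A,X)$, and $y \colon 1 \to K$ is a section of the weak equivalence $K \to 1$. So $m_1 \colon L \to \Map(1,X)$ represents $\partial$.

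By definition,
\[ m_r = m_1 \circ e_r^* g_r^* \circ (\theta_1^* \times \dots \times \theta_r^*). \]
Since $K$ is contractible, every element of $\MM$ is homotopic to the identity relative to $A$, and so acts on $L$ by a map homotopic to the identity. This applies to each $\theta_i$, and also to $k_1 e_r$.

Let $L'$ be the fibre of $\Map(K_r,X) \to \Map(A,X)$. It is the space of chains of $r$ paths in $\Map(V,X)$ that begin and end at the base point. The map $g_r^* \colon L^r \to L'$ is the inclusion of the chains of loops. The map $k_1^* \colon L \to L'$ appends constant paths, and concatenation is a homotopy inverse to it. Since $e_r^* k_1^* \simeq \id$, the map $e_r^* \colon L' \to L$ is homotopic to concatenation. Hence $m_r$ is homotopic to the composite of the loop product $L^r \to L$ with $\partial$.

Represent $\alpha$ and $-\alpha$ by maps $a,\bar a \colon S^{k-1} \to L_0$, and $\beta$ and $-\beta$ by maps $b,\bar b \colon S^{l-1} \to L_0$. Lemma~\ref{lem:symmetric} gives an equality
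\[ m_4(a,b,\bar a,\bar b) = m_4(a,\bar a,b,\bar b) \]
of maps $S^{k-1} \times S^{l-1} \to \Map(1,X)$. The right side is nullhomotopic. The left side is homotopic to the composite of the quotient map to $S^{k-1} \wedge S^{l-1}$, the Samelson product of $a$ and $b$, and $\partial$. A map out of a smash product is null if it becomes null on the product. So $\partial$ annihilates the Samelson product, which is $\pm[\alpha,\beta]$.
\end{proof}

\section{Bifibrant models for \texorpdfstring{$\infty$}{infinity}-topoi}

Let $\cat{X}$ be an $\infty$-topos \cite{htt}. For a spectrum object $E$ of $\cat{X}$, write $E_k = \Omega^\infty\Sigma^k E$ and $E^k(U) = \pi_0\Map(U,E_k)$. Write $\Sph[U] = \Sigma^\infty_+U$ and $\Sph = \Sph[1]$. The theorems of the last section have strong consequences here, because every cohomology class can be realized as a Whitehead product.

\begin{lemma} \label{lem:whitehead}
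For each spectrum object $E$ there are a pointed object $X$ and a pointed map $i \colon E_1 \to X$ with the following properties. For every $U \in \cat{X}$ and $k \geq 1$, the map
\[ i_* \colon \pi_k\Map(U,E_1) \to \pi_k\Map(U,X) \]
is injective. For $k = 3$, each element of its image is a Whitehead product of two elements of $\pi_2\Map(U,X)$.
\end{lemma}
\begin{proof}
Regard $S^2$ as a constant object of $\cat{X}$. Products in $\cat{X}$ preserve colimits in each variable, so $E_0 \wedge S^2$ is the double suspension of $E_0$. The structure map of $E$ thus gives a composite
\[ \phi \colon E_0 \times S^2 \to E_0 \wedge S^2 \to E_2. \]
Let $X$ be the fibre of $\phi$, and let $i \colon E_1 \simeq \Omega E_2 \to X$ be the connecting map.

Applying $\Map(U,-)$ gives a fibre sequence of spaces
\[ F \to Y \times Y' \xrightarrow{\ \phi\ } Z, \]
where $F = \Map(U,X)$, $Y = \Map(U,E_0)$, $Y' = \Map(U,S^2)$ and $Z = \Map(U,E_2)$. The map $\phi$ comes with a nullhomotopy on $Y \vee Y'$. It is therefore zero on homotopy groups, and so $i_*$ is injective.

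Let $\beta \colon S^2 \to Y'$ be the tautological map. The assignment $\alpha \mapsto \phi(\alpha \wedge \beta)$ is the isomorphism $\pi_2 Y \cong \pi_4 Z \cong \pi_3\Map(U,E_1)$. The nullhomotopy lifts $Y \vee Y'$ to $F$, so $\alpha \times \beta$ becomes a map of pairs
\[ (S^2 \times S^2, S^2 \vee S^2) \to (Y \times Y',F). \]
This sends the top cell to the element of $\pi_4(Y \times Y',F) \cong \pi_4 Z$ corresponding to $\phi(\alpha \wedge \beta)$. The boundary of that element in $\pi_3 F$ is, up to sign, $i_*\phi(\alpha \wedge \beta)$. It is also the image of the attaching map of the top cell, which is the Whitehead product of the lifts of $\alpha$ and $\beta$.
\end{proof}

We call $\cat{X}$ \emph{nontrivial} if its terminal object is not initial.

\begin{theorem} \label{thm:topos-simplicial}
No nontrivial $\infty$-topos is presented by a combinatorial and simplicial model category satisfying \textup{(P)} and \textup{(W)}. In particular, none has a combinatorial and simplicial model in which all objects are bifibrant.
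\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:whitehead} with $E = \Sigma^2 H\ZZ$ and $U = 1$. The group $\pi_3\Map(1,E_1)$ consists of the global sections of the constant sheaf $\ZZ$. It is nonzero, because $\cat{X}$ is nontrivial. So $\Map(1,X)$ has a nonzero Whitehead product of two classes in $\pi_2$, and Theorem~\ref{thm:simplicial} applies.
\end{proof}

\begin{theorem} \label{thm:topos-split}
Let $\cat{X}$ be an $\infty$-topos presented by a combinatorial model category satisfying \textup{(P)} and \textup{(G)}. For every pushout $1 \simeq B_1 \sqcup_V B_2$ in $\cat{X}$, the map
\begin{equation} \label{eq:split}
\Sph[B_1] \oplus \Sph[B_2] \to \Sph
\end{equation}
has a section. Hence $E^*(1) \to E^*(B_1) \times E^*(B_2)$ is split injective for every spectrum object $E$.
\end{theorem}
\begin{proof}
Let $E$ be a spectrum object, and take $i \colon E_1 \to X$ as in Lemma~\ref{lem:whitehead}. For $u \in \pi_3\Map(V,E_1)$, Theorem~\ref{thm:general} gives $i_*\partial u = \partial i_*u = 0$, and so $\partial u = 0$. The same applies to every shift of $E$. Thus all the connecting maps in the Mayer--Vietoris sequence vanish, and $E^*(1) \to E^*(B_1) \times E^*(B_2)$ is injective.

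Now let $E$ be the cofibre of (\ref{eq:split}). The class of $\Sph \to E$ restricts to zero on $B_1$ and on $B_2$. It is therefore zero, and so (\ref{eq:split}) has a section.
\end{proof}

\begin{corollary} \label{cor:sheaves}
Let $Y$ be a topological space. Suppose that the $\infty$-topos of sheaves on $Y$ has a combinatorial model satisfying \textup{(P)} and \textup{(G)}, for instance one in which all objects are bifibrant. Then any two disjoint closed subsets of $Y$ are separated by a set that is both open and closed.
\end{corollary}
\begin{proof}
The complements $U_1$ and $U_2$ of the two closed sets cover $Y$, and so give a pushout decomposition of $1$. Taking zeroth homotopy sheaves in (\ref{eq:split}), we get a section of $\ZZ_{U_1} \oplus \ZZ_{U_2} \to \ZZ$, where $\ZZ_U$ is the extension by zero. So $1 = f_1 + f_2$, where $f_i \colon Y \to \ZZ$ is locally constant and vanishes outside $U_i$. The set on which $f_1 \neq 0$ is open and closed. It is contained in $U_1$ and contains the complement of $U_2$.
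\end{proof}

This excludes every compact Hausdorff space that is not totally disconnected, and every manifold of positive dimension. It also excludes the homotopy theory of diagrams of spaces $X_1 \to X_0 \leftarrow X_2$. These are the sheaves on a connected space with one open point and two closed points.

\begin{corollary} \label{cor:over-B}
Let $B$ be a space. Suppose that the $\infty$-category of spaces over $B$ has a combinatorial model satisfying \textup{(P)} and \textup{(G)}. Then every component of $B$ is weakly contractible. In particular, if $G$ is a nontrivial discrete group, then $G$-spaces, with the underlying weak equivalences, have no combinatorial model in which all objects are bifibrant.
\end{corollary}
\begin{proof}
We use only the conclusion of Theorem~\ref{thm:topos-split}. It passes to each component of $B$, since the other components can be added to $B_1$. So we may assume that $B$ is a connected CW complex, with skeleta $B^k$.

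We first bound the cohomological dimension of $B$. The mapping telescope of the skeleta expresses $B$ as the homotopy pushout of
\[ \coprod_{k \text{ even}} B^k \longleftarrow \coprod_{k \geq 0} B^k \longrightarrow \coprod_{k \text{ odd}} B^k. \]
Hence the map of parametrized spectra $\bigoplus_k \Sph[B^k] \to \Sph$ has a section. The sphere spectrum is compact, so over a chosen point of $B$ this section factors through the summands with $k \leq m$, for some $m$. The composite
\[ \Sph \to \bigoplus_{k \geq 0} \Sph[B^k] \to \bigoplus_{k \leq m} \Sph[B^k] \to \Sph[B^m] \to \Sph \]
is then an equivalence over that point. Since $B$ is connected, it is an equivalence. Thus $H^*(B;M) \to H^*(B^m;M)$ is injective for every local system $M$, and $H^k(B;M) = 0$ for $k > m$.

Let $h$ be the largest degree in which $B$ has nonzero cohomology with some local coefficients. With $\pi = \pi_1 B$ and coefficients in $\Hom(\ZZ\pi,\mathbb{Q}/\ZZ)$, we see that the universal cover of $B$ has no homology above degree $h$. If $h \leq 1$, then $B$ is therefore a $K(\pi,1)$. For $h = 0$ the group $\pi$ is trivial, and we are done.

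Suppose that $h \geq 1$. If $h = 1$, then $\pi$ has cohomological dimension one, so it is free by the theorem of Stallings and Swan \cite{stallings,swan}, and $B$ is equivalent to a graph. If $h \geq 2$, then $B$ is equivalent to a CW complex of dimension at most $\max(h,3)$, by a theorem of Wall \cite[Theorem E]{wall}. In either case we may take $B$ to be a simplicial complex of dimension at most $2h-1$.

Let $B'$ be its $(h-1)$-skeleton. Let $B''$ be the subcomplex of the barycentric subdivision spanned by the barycentres of the simplices of dimension at least $h$. Both have dimension less than $h$. The open sets $B \setminus B''$ and $B \setminus B'$ cover $B$, and they deformation retract onto $B'$ and $B''$. By Theorem~\ref{thm:topos-split}, the group $H^h(B;M)$ injects into $H^h(B';M) \times H^h(B'';M) = 0$ for every $M$. This contradicts the choice of $h$.

The last assertion is the case $B = BG$.
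\end{proof}

\appendix
\section{Subcomplexes of cofibrant objects}

Here we prove Lemma~\ref{lem:system}, the only place where we use that $\cat{A}$ is combinatorial. The following result allows us to ignore retracts.

\begin{theorem}[{Lurie \cite[\S A.1.5]{htt}; Makkai--Rosick\'y--Vok\v{r}\'inek \cite[Theorem B.1]{mrv}}] \label{thm:retracts}
Let $\kappa$ be an uncountable regular cardinal. Suppose that the model category $\cat{A}$ is locally $\kappa$-presentable, and that its cofibrations are generated by maps between $\kappa$-presentable objects. Then every cofibration is a transfinite composite of pushouts of cofibrations between $\kappa$-presentable objects.
\end{theorem}

The rest of the argument is a version of \cite[Theorem 4.11]{mrv}.

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Choose $\kappa$ as in Theorem~\ref{thm:retracts}, large enough that $T$ is $\kappa$-presentable. Choose $\lambda \geq \kappa$ such that every $\kappa$-presentable object has at most $\lambda$ maps to $K$. A cofibrant object $W$ is built from the initial object by attaching cells $P_\xi \to Q_\xi$, indexed by the elements $\xi$ of an ordinal $\Lambda$. Each cell is a cofibration between $\kappa$-presentable objects.

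We assign to each $\xi$ a set $\supp(\xi)$ of fewer than $\kappa$ earlier cells. A set $D$ is called closed if it contains $\supp(\xi)$ for every $\xi \in D$. We arrange that $\supp(\xi)$ is itself closed, and we choose a lift $P_\xi \to W_{\supp(\xi)}$ of the attaching map. For closed $D$, the object $W_D$ is built by attaching the cells of $D$, in order, along these lifts. It depends functorially on $D$. When $D$ is an initial segment of $\Lambda$, it is the corresponding stage of $W$.

Suppose that these choices have been made for the cells before $\xi$, where $\xi \leq \Lambda$, and let $D$ be a closed set of such cells. A map $W_D \to Y$ is the same thing as a family of maps $Q_\eta \to Y$, for $\eta \in D$, subject to one equation for each $\eta$. That equation involves only the cells in the closed set $\supp(\eta) \cup \{\eta\}$, which has fewer than $\kappa$ elements. It follows that $W_D$ is the colimit of the objects $W_{D'}$, where $D' \subseteq D$ is closed and $|D'| < \kappa$. This colimit is $\kappa$-filtered, since $\kappa$ is regular. If $\xi < \Lambda$, the attaching map of the cell $\xi$ therefore factors through some such $W_{D'}$. We take $\supp(\xi) = D'$, and the recursion continues.

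Unions and intersections of closed sets are closed. The object $W$ is obtained from $W_D$ by attaching the remaining cells in order, so $W_D \to W$ is a cofibration. The description of maps out of $W_D$ gives the gluing property in Definition~\ref{def:system}. It also shows that, for $\mu \geq \lambda$ and $|D| \leq \mu$, there are at most $\lambda^\mu = 2^\mu$ maps $W_D \to K$. Finally, $W$ is the $\kappa$-filtered colimit of the $W_D$ with $|D| < \kappa$, so every map $T \to W$ factors through one of them.
\end{proof}

\end{document}
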